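\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sfK}{\mathsf{K}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Components of Lusztig varieties for regular elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and La state that the Lusztig variety attached to a regular element $h$ of a reductive group and a Weyl group element $w$ of full support is irreducible. We show that this is false as stated, already for $\mathrm{Sp}_4(\mathbb C)$, and we give a short proof of a corrected theorem. The centralizer of $h$ always permutes the irreducible components transitively, and irreducibility holds for all such $w$ exactly when an explicit component group $A(h)$ is trivial. We also recover in full their result that a regular conjugacy class meets $BwB$ in an irreducible variety. The proof is a dimension count on Schubert cells, and is the same in every characteristic.
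\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $\sfK$. Fix a Borel subgroup $B=TU$, with maximal torus $T$ and unipotent radical $U$, and a diagram automorphism $\delta$ of $G$ preserving $B$ and $T$. Write $W$ for the Weyl group, $\BS$ for its simple reflections, and $\dot w$ for a representative of $w\in W$. The set $\supp_\delta(w)$ is the union of the $\delta$-orbits in $\BS$ that meet a reduced word for $w$. A \emph{$\delta$-Coxeter element} is a product of simple reflections, one from each $\delta$-orbit.

The group $G$ acts on itself by $g\cdot_\delta h=gh\delta(g)^{-1}$. We write $Z_{G,\delta}(h)$ and $Z_{B,\delta}(h)$ for the stabilizers of $h$ in $G$ and in $B$. They act on the \emph{Lusztig variety}
\[
\CY_{w,h,\delta}=\{gB\in G/B\colon g^{-1}h\delta(g)\in B\dot wB\}.
\]
These varieties go back to \cite{Lus79} and to the construction of character sheaves in \cite{Lus85}. Replacing $h$ by a $\delta$-conjugate translates $\CY_{w,h,\delta}$, and every $\delta$-conjugacy class meets $B$ \cite[Lemma 7.3]{Ste68}. So nothing is lost by taking $h\in B$.

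We call $h$ \emph{$\delta$-regular} if $\dim Z_{G,\delta}(h)$ takes its least possible value, which is $\dim T^\delta$.\footnote{We use only that the least value is at most $\dim T^\delta$. To see this, let $t\in T$ be general and $\sigma=\mathrm{Int}(t)\circ\delta$. On the root spaces of a $\delta$-orbit $O$ of roots, $\sigma^{|O|}$ is a constant times $\prod_{\alpha\in O}\alpha(t)$, hence a scalar different from $1$. So $\sigma$ fixes no nonzero vector in the Lie algebra of $U$ or of the opposite group $U^-$, and has finitely many fixed points in each of these groups. Thus $Z_{G,\delta}(t)=G^\sigma$ meets the open set $U^-TU$ in dimension $\dim T^\delta$.}
The main theorem of He and La \cite[Theorem 1.1]{HL25} asserts that $\CY_{w,h,\delta}$ is irreducible whenever $h$ is $\delta$-regular and $\supp_\delta(w)=\BS$. \textbf{That assertion is false, so it cannot be proved in its stated generality.} In Example \ref{ex:sp4} the hypotheses hold and the variety is a disjoint union of two affine planes.

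To correct it, let the subscript $\ad$ denote images in the adjoint group, and for $h\in B$ let
\[
A(h)=\pi_0\bigl(Z_{B_\ad,\delta}(h_\ad)\bigr)
\]
be the group of connected components. We prove the following.

\begin{theorem}\label{thm:main}
Let $h\in B$ be $\delta$-regular, let $C=G\cdot_\delta h$, and assume $\supp_\delta(w)=\BS$.
\begin{enumerate}
\item The variety $\CY_{w,h,\delta}$ is nonempty of pure dimension $\ell(w)$. Each of the groups $Z_{B,\delta}(h)$ and $A(h)$ permutes its irreducible components transitively.
\item The variety $C\cap B\dot wB$ is irreducible.
\item If $w$ is a $\delta$-Coxeter element, then $\CY_{w,h,\delta}$ has exactly $|A(h)|$ irreducible components.
\end{enumerate}
In particular, $\CY_{w,h,\delta}$ is irreducible for every $w$ with $\supp_\delta(w)=\BS$ if and only if $A(h)=1$.
\end{theorem}

Thus we obtain the assertion of He and La for every $(G,\delta,h)$ for which it is true. If $A(h)\neq1$ and $w$ is not a $\delta$-Coxeter element, we show only that the number of components divides $|A(h)|$. It can be smaller, since for the longest element of $W$ the variety is open in $G/B$.

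\begin{corollary}\label{cor:cases}
Let $h$ be $\delta$-regular and assume $\supp_\delta(w)=\BS$. Then $\CY_{w,h,\delta}$ is irreducible in each of the following cases:
\begin{enumerate}
\item $h$ is $\delta$-conjugate to an element of $T$;
\item $\delta=1$, $h$ is unipotent, and the characteristic is good for $G$;
\item $\delta=1$ and all simple factors of $G$ have type $A$.
\end{enumerate}
If $\delta=1$ and $G$ has a simple factor not of type $A$, then in every characteristic some regular $h\in B$ has $A(h)\ne1$.
\end{corollary}

Case (1) for $\delta=1$ and case (2) are due to Kim \cite[Theorem 4.5, Proposition 5.6]{Kim20}. Theorem \ref{thm:main}(2) is \cite[Proposition 3.3]{HL25}. The error in \cite{HL25} comes after that proposition; see Remark \ref{rem:gap}.

From \cite{HL25} we take the plan of putting $h$ in a Borel subgroup and showing that only the open Bruhat cell contributes in top dimension. We apply it to the family of all Lusztig varieties over the coset $Uh$, where it comes down to the closure relations between Schubert cells. This removes the Hecke algebra, the point counts, the \'etale cohomology and the changes of base field used in \cite{HL25}. It also proves the dimension formula that is quoted there from \cite{He23}.

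\section{Schubert cells and a family of Lusztig varieties}

Let $\CB=G/B$, let $N=\dim\CB=\dim U$, and let $w_0$ be the longest element of $W$. The Schubert cell $\CB_v=B\dot vB/B$ is a $U$-orbit of dimension $\ell(v)$, and $u\mapsto u\dot w_0B$ is an isomorphism from $U$ onto the open cell $\CB_{w_0}$. The $G$-orbit $\CO_w$ of $(B,\dot wB)$ in $\CB\times\CB$ is irreducible of dimension $N+\ell(w)$. The closure relations among the $\CB_v$, and among the $\CO_w$, are given by the Bruhat order. In this notation,
\[
\CY_{w,h,\delta}=\{x\in\CB\colon (x,h\delta(x))\in\CO_w\}.
\]

\begin{lemma}\label{lem:cells}
If $\supp_\delta(w)=\BS$ and $v\neq w_0$, then $\dim(\dot v\CB_w\cap\CB_{\delta(v)})<\ell(w)$.
\end{lemma}

\begin{remark}
This is a geometric form of the Hecke algebra estimate of Digne and Michel \cite[Lemma 8.6]{DM06} on which \cite{HL25} relies. Compare also \cite[Lemma 3.1]{Gor09}.
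\end{remark}

\begin{proof}
Otherwise the intersection is dense in $\dot v\CB_w$, so $\dot v\,\overline{\CB_w}\subseteq\overline{\CB_{\delta(v)}}$. Hence $vw'\le\delta(v)$ for all $w'\le w$. Taking $w'=1$ and comparing lengths gives $v=\delta(v)$. The set $\{s\in\BS\colon vs<v\}$ is therefore $\delta$-stable, and it contains every simple reflection $s\le w$. So it is all of $\BS$, which means that $v=w_0$.
\end{proof}

For $h\in B$ and $w,v\in W$, put
\[
X=\{(g,x)\in Uh\times\CB\colon x\in\CY_{w,g,\delta}\},\qquad X_v=\{(g,x)\in X\colon x\in\CB_v\}.
\]

\begin{proposition}\label{prop:family}
The open subset $X_{w_0}$ of $X$ is irreducible, and $\dim X=\dim X_{w_0}=N+\ell(w)$. If $\supp_\delta(w)=\BS$, then $\dim(X\setminus X_{w_0})<N+\ell(w)$.
\end{proposition}

\begin{proof}
Consider the map
\begin{equation}\label{eq:f}
f\colon X_v\longrightarrow\Omega_v:=\CO_w\cap(\CB_v\times\CB_{\delta(v)}),\qquad (g,x)\longmapsto(x,g\delta(x)).
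\end{equation}
Since $\CB_{\delta(v)}$ is a $U$-orbit of dimension $\ell(v)$, the fibers of $f$ have dimension $N-\ell(v)$. The fibers of the first projection $\Omega_v\to\CB_v$ are $U$-translates of $\dot v\CB_w\cap\CB_{\delta(v)}$. Therefore
\[
\dim X_v\le N+\dim(\dot v\CB_w\cap\CB_{\delta(v)})\le N+\ell(w).
\]
By Lemma \ref{lem:cells}, the last inequality is strict if $\supp_\delta(w)=\BS$ and $v\ne w_0$.

For $v=w_0$ the map $f$ is an isomorphism, because $\CB_{w_0}\cong U$ as a $U$-variety. Both projections $\CO_w\to\CB$ are surjective, so $\Omega_{w_0}$ is the intersection of two nonempty open subsets of $\CO_w$. It is thus irreducible of dimension $N+\ell(w)$.
\end{proof}

\section{Regular elements and dimension}

Let $h\in B$, and write $Y=\CY_{w,h,\delta}$, $Z=Z_{B,\delta}(h)$ and $M=T^\delta U$. Computing in $B/U\cong T$, we see that $M=\{b\in B\colon b\cdot_\delta(Uh)=Uh\}$ and that $Z\subseteq M$. If $h$ is $\delta$-regular, then $\dim Z\le\dim T^\delta$, so the orbit $M\cdot_\delta h$ has dimension at least $N$. In other words,
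\begin{equation}\label{eq:dense}
M\cdot_\delta h\ \text{ is dense in }\ Uh.
\end{equation}

This is our only use of regularity, and in this section and the next we assume only \eqref{eq:dense}. The condition passes to the adjoint group, since $Uh$ maps onto $U_\ad h_\ad$ and $M$ maps into $(T_\ad)^\delta U_\ad$. Passing to the adjoint group does not change $Y$.

The group $M$ acts on $X$ by $m(g,x)=(m\cdot_\delta g,mx)$. For a nonempty locally closed subset $E\subseteq Y$, let $\widetilde E$ be the image of
\[
M\times E\longrightarrow X,\qquad (m,y)\longmapsto m(h,y).
\]
It is a constructible set. The fibers of this map have dimension at most $\dim Z$, and $\dim M-\dim Z=N$ by \eqref{eq:dense}. Hence
\begin{equation}\label{eq:sweep}
\dim\widetilde E\ge N+\dim E.
\end{equation}

\begin{lemma}\label{lem:pure}
For every $w\in W$, the variety $Y$ is nonempty of pure dimension $\ell(w)$.
\end{lemma}

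\begin{remark}
The statement is known: see \cite[Lemma 1.1]{Lus79} for semisimple elements, and \cite[\S5.5]{He23} and \cite[Lemma 2.1]{HL25} in general.
\end{remark}

\begin{proof}
Proposition \ref{prop:family} and \eqref{eq:sweep} give $\dim\CY_{w',h,\delta}\le\ell(w')$ for all $w'\in W$. The closed set $Y'=\bigcup_{w'\le w}\CY_{w',h,\delta}$ is nonempty, since it contains the base point of $\CB$. It is isomorphic to the intersection of $\overline{\CO_w}$ with the graph of $x\mapsto h\delta(x)$ in the smooth variety $\CB\times\CB$. So each irreducible component of $Y'$ has dimension at least $(N+\ell(w))+N-2N=\ell(w)$. As $\dim(Y'\setminus Y)<\ell(w)$, the open subset $Y$ is dense in $Y'$, and the lemma follows.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The first assertion is Lemma \ref{lem:pure}. Let $Y_1,Y_2$ be irreducible components of $Y$, and let $E_i\subseteq Y_i$ be the dense open set of points lying on no other component. By Lemma \ref{lem:pure} and \eqref{eq:sweep}, we have $\dim\widetilde E_i\ge N+\ell(w)$. By Proposition \ref{prop:family}, each $\widetilde E_i$ then contains a nonempty open subset of the irreducible variety $X_{w_0}$. So the two sets meet, say
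\[
m_1(h,y_1)=m_2(h,y_2),\qquad m_i\in M,\quad y_i\in E_i.
\]
Then $z=m_2^{-1}m_1$ lies in $Z$ and $zy_1=y_2$. The component $zY_1$ contains $y_2$, so it equals $Y_2$.

The same argument applies in the adjoint group. There the action on components factors through $A(h)$, since a connected group preserves each component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\pi\colon G\to\CB$ be the projection and put $\rho(g)=g^{-1}h\delta(g)$. Then $C\cap B\dot wB=\rho(\pi^{-1}(Y))$, and $\rho(zg)=\rho(g)$ for $z\in Z$. By (1), it follows that $C\cap B\dot wB=\rho(\pi^{-1}(Y_1))$ for a single component $Y_1$. This is irreducible, because $\pi$ is locally trivial with irreducible fiber $B$.
\end{proof}

It remains to show that the condition $A(h)=1$ cannot be weakened.

\begin{remark}
Part (3) is close in spirit to Steinberg's cross-section \cite[Theorem 1.4]{Ste65} and to Lusztig's homogeneity theorem \cite[Theorem 0.2]{Lus12}. The proof uses neither.
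\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
We may assume that $G$ is adjoint. The simple roots are then coordinates on $T$, permuted by $\delta$. So any set of representatives of their $\delta$-orbits identifies $T^\delta$ with $\mathbb G_m^r$, where $r=\ell(w)$. In particular $\dim M=N+r$ and $\dim Z=r$.

Write $w=s_{\alpha_1}\cdots s_{\alpha_r}$ and choose $u_i\neq1$ in the root subgroup $U_{-\alpha_i}$. Then $u_i\in B\dot s_{\alpha_i}B$, so $u_1\cdots u_r\in B\dot wB$. Put $u=\dot w_0u_1\cdots u_r\dot w_0^{-1}\in U$, so that
\[
p=(\dot w_0B,\,u\dot w_0B)\in\Omega_{w_0}.
\]
An element $t\in M$ fixing $p$ lies in $M\cap\dot w_0B\dot w_0^{-1}=T^\delta$ and commutes with $u$. Hence the simple roots $-w_0\alpha_i$ are trivial on $t$. They represent all the $\delta$-orbits, so $t=1$.

The isomorphism $f\colon X_{w_0}\to\Omega_{w_0}$ of \eqref{eq:f} is $M$-equivariant. So the $M$-orbit of $f^{-1}(p)$ has trivial stabilizers and dimension $N+r$, and is therefore open in $X_{w_0}$. It meets $\widetilde Y$, which contains a nonempty open subset of $X_{w_0}$ as in the proof of (1). Thus some $y\in Y$ has trivial stabilizer in $Z$.

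The orbit $Zy$ is now a disjoint union of $|A(h)|$ orbits of $Z^\circ$, each locally closed and irreducible of dimension $r=\dim Y$. Their closures are distinct irreducible components of $Y$, and by (1) there are no others.
\end{proof}

\section{A counterexample and special cases}

The following computation is independent of the previous sections.

\begin{example}\label{ex:sp4}
Assume $\operatorname{char}\sfK\ne2$ and $\delta=1$. Let $G=\mathrm{Sp}_4$ be the group of the form
\[
\omega(v,v')=x_1y_1'-y_1x_1'+x_2y_2'-y_2x_2',\qquad v=(x_1,y_1,x_2,y_2)\in\sfK^4.
\]
For $c\in\sfK^\times$, define $h=h_c\in G$ by
\[
h(x_1,y_1,x_2,y_2)=(x_1+y_1,\ y_1,\ -x_2-cy_2,\ -y_2).
\]
The centralizer of $h$ preserves the two generalized eigenspaces, so it is the product of two copies of $\left\{\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)\right\}\subset\mathrm{SL}_2$. It has dimension $2$, so $h$ is regular. (Such elements are familiar examples with disconnected centralizer; see for instance \cite[Example 9]{Gia26}.)

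Identify $\CB$ with the set of flags $L\subset P$, where $L$ is a line and $P=P^\perp$ is a plane. Let $s_1$ and $s_2$ be the simple reflections that change $L$ and $P$ respectively, and let $w=s_1s_2$, which has full support. A flag lies in $\CY_{w,h,1}$ if and only if
\[
hL\ne L,\qquad hL\subset P,\qquad hP\ne P.
\]
For $L=\sfK v$, the first two conditions force $P=\sfK v+\sfK hv$, which is isotropic exactly when $\omega(v,hv)=0$. The third then says that $h^2v\notin P^\perp$, that is, $\omega(v,h^2v)\ne0$. This inequality in turn guarantees that $v$ and $hv$ are independent. Now
\[
\omega(v,hv)=cy_2^2-y_1^2,\qquad \omega(v,h^2v)=-2(y_1^2+cy_2^2).
\]
Therefore
\[
\CY_{w,h,1}\cong\{[x_1:y_1:x_2:y_2]\in\mathbb P^3\colon y_1^2=cy_2^2\ne0\}\cong\mathbb A^2\sqcup\mathbb A^2,
\]
which is not irreducible.
\end{example}

\begin{remark}\label{rem:gap}
The proof of \cite[Theorem 4.3]{HL25} works over $\mathbb F_q$, with representatives $h_j$ of the rational classes in $C$. It obtains $\sum a_jb_j=\sum a_j=1$, where $a_j>0$ and $b_j$ is the coefficient of $q^{\ell(w)}$ in the number of rational points of $\CY_{w,h_j,\delta}$. It then concludes that all $b_j=1$. This step needs $b_j\ge1$, which fails when Frobenius preserves no component. In Example \ref{ex:sp4}, the elements $h_c$ with $c\in\mathbb F_q^\times$ are conjugate over $\overline{\mathbb F}_q$. The variety has $2q^2$ rational points if $c$ is a square, and none otherwise.
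\end{remark}

To prove the corollary we use two classical facts, both for $\delta=1$. Characteristic $0$ counts as good.
\begin{itemize}
\item[(a)] Regular unipotent elements exist. An element with Jordan decomposition $su$ is regular if and only if $u$ is regular in $Z_G(s)^\circ$ \cite[\S3]{Ste65}.
\item[(b)] If $G$ is semisimple and $u\in U$ is regular, then $Z_G(u)=Z(G)Z_U(u)$, and $Z_U(u)$ is connected if and only if the characteristic is good for $G$ \cite[\S4]{Spr66}.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor:cases}]
We pass to the adjoint group. This preserves \eqref{eq:dense}, and for $\delta=1$ an element is regular if and only if its image is. By Theorem \ref{thm:main}(1), in each of the three cases it suffices to show that $Z$ is connected.

(1) Take $h\in T$. Then $T^\delta\subseteq Z\subseteq T^\delta U$, and $\dim Z=\dim T^\delta$ by \eqref{eq:dense}. So $Z=T^\delta(Z\cap U)$ with $Z\cap U$ finite. The connected group $T^\delta$ normalizes $Z\cap U$, and therefore centralizes it. But $T^\delta$ contains the one-parameter subgroup on which all simple roots agree, and no root is trivial on this subgroup. Hence $Z\cap U=1$ and $Z=T^\delta$.

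(2) This follows from (b).

(3) It suffices to treat $\mathrm{PGL}_n$. Lift $h$ to an upper triangular matrix $\tilde h$. If $b$ is upper triangular and $b\tilde hb^{-1}=\lambda\tilde h$, then the diagonal entries show that $\lambda=1$. So $Z$ is the image of the group of invertible upper triangular matrices commuting with $\tilde h$. That group is open in a vector space, hence connected.

We turn to the last assertion. In bad characteristic, (b) shows that a regular unipotent $h\in U$ has $A(h)\ne1$. In good characteristic, let $\theta$ be the highest root of a factor not of type $A$. Some simple root $\alpha$ has coefficient $m>1$ in $\theta$, and $m$ is invertible in $\sfK$. Choose $s\in T$ such that $\alpha(s)$ is a primitive $m$-th root of unity and the other simple roots are trivial on $s$. The roots of $H=Z_G(s)^\circ$ include $\theta$ and all simple roots except $\alpha$, so $H$ is semisimple. Let $u\in U\cap H$ be regular in $H$. Then $h=su$ is regular by (a), and $Z^\circ\subseteq Z_H(u)^\circ$ is unipotent by (b). So $s\in Z\setminus Z^\circ$, and $A(h)\neq1$.
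\end{proof}

\end{document}
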